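\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Standard Simplices and Pluralities are Locally the Least Noise Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At negative correlation, the Standard Simplex Conjecture and the Plurality is Stablest Conjecture predict that the standard simplex and plurality minimize noise stability. We prove the local form of this prediction for every number of parts $k\geq3$ and every correlation $-1/2\leq\rho<0$, a range which contains the correlation $-1/(k-1)$ of MAX-$k$-CUT. The standard simplex is the unique minimizer, up to rotations, among all measurable partitions in an $L^1$ neighborhood whose radius does not depend on the dimension. For $k\leq4$ this holds at every negative correlation. For $k=3$ the standard simplex is also a strict local maximizer among balanced partitions at every positive correlation. Corresponding statements follow for plurality. The global conjectures are not settled here.
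\end{abstract}
\maketitle

\section{Introduction}

The \emph{noise stability} of a partition is the probability that two correlated random points fall in the same part. At positive correlation one wants it large, as when a voting rule should survive corrupted ballots. At negative correlation one wants it small, as when a semidefinite program is rounded to a coloring of a graph.

For two parts both problems are understood. Half-spaces are optimal in Gaussian space \cite{Bor}, and consequently majority is optimal among functions of low influence \cite{MOO}.

\subsection{Three or more parts}
For $k\geq3$ parts, the Standard Simplex Conjecture \cite{IM} proposes the cones over the facets of a regular simplex centered at the origin. They should maximize stability among balanced partitions when $\rho>0$, and minimize it among all partitions when $\rho<0$. For $\rho\geq-1/(k-1)$ this is equivalent to the Plurality is Stablest Conjecture \cite{KKMO,IM}. The negative case would show that beating the Frieze--Jerrum algorithm \cite{FJ} for MAX-$k$-CUT is Unique Games hard \cite{IM}.

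The limit $\rho\to1$ is the multi-bubble theorem of Milman and Neeman \cite{MN}. For three parts, Heilman \cite{H26} proved the conjecture when $-1/2\leq\rho\leq2/5$, following \cite{H14,HT}. That proof rearranges sets on circles, and \cite{H26} identifies the lack of such a rearrangement as the main obstruction for four or more parts.

There are also two negative results. Heilman, Mossel and Neeman \cite{HMN} showed that a shifted simplex with unequal volumes is improved by a small deformation, for every $\rho\neq0$. Lu \cite{Lu} disproved the balanced conjecture for each fixed $\rho>0$ and large $k$. Lu also proved it for small $\rho>0$, and for large $k$ under a symmetry assumption. Neither paper decides whether the centered simplex can be improved, even by a small deformation, when $\rho<0$.

\subsection{Our Results}
We show that \emph{no small change of the centered simplex lowers its noise stability, for any $k\geq3$ and any $-1/2\leq\rho<0$}. The competitor needs no regularity, symmetry or balance. It may depend on any number of additional variables, and the meaning of ``small'' does not depend on that number. This last point is what allows the result to pass to voting rules.

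For $k=3$ and $k=4$ we cover every negative correlation. For $k=3$ we cover every positive correlation as well, so the three-set conjecture is locally true for all $0<|\rho|<1$.

\subsection{Proof Techniques}
The second variation of noise stability is a quadratic form on the interfaces between the parts; see \cite{HT,H22}. Since three interfaces meet along each ridge, no choice of orientations makes its kernel positive. We split the form into one term for each pair of labels and one for each triple. Every term then involves two Gaussian vectors conditioned to lie in a convex cone.

Lemma \ref{cone} bounds the spectrum of such a pair. If all coordinates have correlation $-r$, the negative eigenvalues exceed $-r$, while the nontrivial positive eigenvalues are less than $r^2$. The proof uses an improved Poincar\'e inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. This controls everything except one number for each triple. These numbers see only one symmetry class of deformations, and on that class the kernel has a sign, so that we can compare it with an infinitesimal rotation.

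Deducing $L^1$ minimality from a second variation is a familiar goal in isoperimetry \cite{AFM}. Here a direct estimate suffices, once the Mehler kernel has been truncated to control the tails.

\subsection{The Global Conjectures}
Our theorem falls short of the conjectures themselves. It does not exclude a better partition far from the simplex, so it gives no hardness result for MAX-$k$-CUT. Its radius is not explicit. It does not treat $\rho<-1/2$ when $k\geq5$, or $\rho>0$ when $k\geq4$.

\section{Definitions and Statement of Main Results}

\subsection{Gaussian Noise Stability}
We write $\gamma$ for the standard Gaussian measure on a Euclidean space, and for its density. Let $\Delta_k$ be the convex hull of the standard basis $e_1,\ldots,e_k$ of $\R^k$.

\begin{definition}[\textbf{Noise Stability}]
A \emph{partition} is a measurable map $f\colon\R^n\to\Delta_k$; partitions into sets are those with values in $\{e_1,\ldots,e_k\}$. It is \emph{balanced} if $\E f=(1/k,\ldots,1/k)$. For $|\rho|<1$ put
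\[
T_\rho f(x)=\int f(\rho x+\sqrt{1-\rho^2}\,y)\,d\gamma(y),\qquad S_\rho(f)=\int\ip{f}{T_\rho f}\,d\gamma .
\]
\end{definition}

\begin{definition}[\textbf{Standard Simplex Partitions}]
Let $V=\{x\in\R^k:\sum x_i=0\}$ and $C_i=\{x\in V:x_i=\max_jx_j\}$. Let $p\colon V\to\Delta_k$ equal $e_i$ on the interior of $C_i$. A \emph{frame} is a linear map $U\colon\R^n\to V$ with $UU^T=\mathrm{Id}_V$. The \emph{standard simplex partitions} are the maps $p_U=p\circ U$. Put
\[
d(f)=\inf_U\|f-p_U\|_1,\qquad\text{where }\|g\|_1=\int\sum_i|g_i|\,d\gamma .
\]
\end{definition}

\subsection{Standard Simplices are Locally Optimal}

\begin{theorem}\label{main}
In each of the following cases there are $\eta,C>0$, depending only on $k$ and $\rho$, such that the stated inequality holds for all $n\geq k-1$ and all partitions $f\colon\R^n\to\Delta_k$ with $d(f)<\eta$.
\begin{itemize}
\item[(a)] If $k\geq3$ and $-1/2\leq\rho<0$, or if $k\in\{3,4\}$ and $-1<\rho<0$, then
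\[S_\rho(f)\geq S_\rho(p).\]
\item[(b)] If $k=3$ and $0<\rho<1$, then
\[S_\rho(f)\leq S_\rho(p)+C\,|\E f-\E p|^2 .\]
In particular $S_\rho(f)\leq S_\rho(p)$ if $f$ is balanced.
\end{itemize}
Equality holds only if $f=p_U$ almost everywhere for some frame $U$.
\end{theorem}

Any partition $f$ rounds unit vectors $u$ to colors, by drawing a color from $f(\Gamma u)$, where $\Gamma$ is a standard Gaussian matrix. Vectors with inner product $\rho$ get different colors with probability $1-S_\rho(f)$. The choice $f=p$ is the Frieze--Jerrum rounding. By (a), it is a strict local optimum at $\rho=-1/(k-1)$ for every $k$.

\subsection{Discrete Noise Stability}
Let $-1/(k-1)\leq\rho<1$ and $[k]=\{1,\ldots,k\}$. Let $(\omega_i,\omega_i')_{i=1}^N$ be independent pairs in $[k]^2$, each equal to $(a,b)$ with probability $\rho1_{a=b}/k+(1-\rho)/k^2$.

\begin{definition}[\textbf{Plurality and Influences}]
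For $f\colon[k]^N\to\Delta_k$, put $S_\rho(f)=\E\ip{f(\omega)}{f(\omega')}$ and $I_i(f)=\sum_j\E\Var_{\omega_i}f_j(\omega)$. The \emph{plurality} $\mathrm{Plur}_N(\omega)$ is the uniform distribution on the most frequent entries of $\omega$.
\end{definition}

By the central limit theorem, $S_\rho(\mathrm{Plur}_N)\to S_\rho(p)$.

\begin{cor}[\textbf{Plurality is Locally Optimal}]\label{plur}
Let $k\geq3$ and $-1/(k-1)\leq\rho<0$. There is $\eta'>0$ with the following property. If $f_N\colon[k]^N\to\Delta_k$ satisfy $\max_iI_i(f_N)\to0$ and $\E|f_N-\mathrm{Plur}_N|\leq\eta'$, then
\[\liminf_{N\to\infty}S_\rho(f_N)\geq\lim_{N\to\infty}S_\rho(\mathrm{Plur}_N).\]
If instead $k=3$, $0<\rho<1$ and the $f_N$ are balanced, the same statement holds with the conclusion $\limsup S_\rho(f_N)\leq\lim S_\rho(\mathrm{Plur}_N)$.
\end{cor}

\subsection{Organization}
The second variation is defined and decomposed in \S\ref{secvar}. The estimate for conditioned Gaussians is proved in \S\ref{seccone} and applied in \S\ref{secspec}. Theorem \ref{main} is proved in \S\ref{secmain}, and Corollary \ref{plur} in \S\ref{secvote}.

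Throughout, $r=|\rho|\in(0,1)$, $s=\sgn\rho$ and $\beta=r/(1-\rho^2)$. The positive constants $c,C$ depend only on $k$ and $\rho$, and may change from line to line.

\section{The Second Variation}\label{secvar}

Two $\rho$-correlated Gaussian vectors in $V$ have joint Lebesgue density
\[
J(x,y)=c_0e^{-q(x,y)},\qquad q(x,y)=\frac{|x|^2+|y|^2-2\rho\ip xy}{2(1-\rho^2)} .
\]
For $i\neq j$ let $H_{ij}=\{x\in V:x_i=x_j\}$, $F_{ij}=C_i\cap C_j$ and $n_{ij}=(e_i-e_j)/\sqrt2$. Integrals over $F_{ij}$ use Lebesgue measure on $H_{ij}$. Permutations act on $V$ by $(\sigma x)_{\sigma i}=x_i$, and $\tau_{ij}$ is a transposition. For $x\in F_{ij}$ define
\begin{equation}\label{D}
D(x)=2\int_{F_{ij}}J(x,y)\,dy+\sum_{l\neq i,j}\int_{F_{il}}J(x,y)\,dy
=\frac{\sqrt2}{1-\rho^2}\int_{C_i}J(x,y)(y_i-y_j)\,dy .
\end{equation}
The second equality is the divergence theorem for $2J(x,\cdot)n_{ij}$ on $C_i$, since $\ip{n_{ij}}{n_{il}}=1/2$ and $\ip x{n_{ij}}=0$. Exchanging $i$ and $j$ does not change $D$.

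A \emph{field} is a family of functions $\psi_{ij}=-\psi_{ji}$ on $F_{ij}$. One should think of $\psi_{ij}$ as the distance by which $C_i$ advances into $C_j$. Let $\psi_i$ be the function on $\partial C_i$ which equals $\psi_{ij}$ on $F_{ij}$, and put
\[
\|\psi\|^2=\sum_{i<j}\int_{F_{ij}}D\psi_{ij}^2,\qquad
B(\psi)=\sum_i\int_{\partial C_i}\int_{\partial C_i}J(x,y)\psi_i(x)\psi_i(y)\,dx\,dy .
\]
Formally, $B(\psi)-\rho\|\psi\|^2$ is the second order change of $S_\rho$. The rigorous form of this statement is Lemma \ref{slice}.

Let $\cH$ be the Hilbert space of fields of finite norm. The form $B$ is represented on $\cH$ by the operator
\[
(\cA\psi)_{ij}=\frac{P_i\psi-P_j\psi}{D},\qquad P_i\psi(x)=\int_{\partial C_i}J(x,y)\psi_i(y)\,dy .
\]
It commutes with the unitary action $(\sigma\psi)_{\sigma i,\sigma j}(\sigma x)=\psi_{ij}(x)$ of the symmetric group. A \emph{translation} is a field $\psi_{ij}=v_i-v_j$ with $v\in V$. A \emph{rotation} is a field $\psi_{ij}(x)=(\Omega x)_i-(\Omega x)_j$ with $\Omega$ an antisymmetric map of $V$.

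We first describe the tails. For $x\in C_i$ let
\[
a(x)=\min_{y\in C_i}q(x,y)=\frac{|x|^2}2+\frac{\operatorname{dist}(\rho x,C_i)^2}{2(1-\rho^2)} .
\]
This defines a permutation invariant function on $V$, homogeneous of degree two, with $|a(x)-a(y)|\leq C(|x|+|y|)|x-y|$.

\begin{lemma}\label{tails}
There is $b\in(0,1/4]$ such that $w(x)=e^{-a(x)/2-b|x|^2}$ satisfies
\begin{equation}\label{Jw}
J(x,y)\leq c_0w(x)w(y)
\end{equation}
whenever $x,y$ lie in a common $C_i$, and for all $x,y\in V$ if $\rho>0$. The operator $\cA$ is compact and self-adjoint, and $\cA\phi=\rho\phi$ for every rotation $\phi$.
\end{lemma}

\begin{proof}
On $C_i\times C_i$ we have $q(x,y)\geq a(x)$ and $q(x,y)\geq a(y)$. If both are equalities, then $y$ and $x$ are the projections of $\rho x$ and $\rho y$ onto $C_i$. Then $|y|\leq r|x|\leq r^2|y|$, so $x=y=0$. Homogeneity gives \eqref{Jw}. If $\rho>0$, then $a(x)=|x|^2/2$ and the same argument works on $V\times V$.

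Let $x\in F_{ij}$. Since $\rho x$ is not interior to $C_i$, its projection $y_*$ lies on a facet $F_{il}$. Integrating over the translate by $y_*$ of a fixed ball in $F_{il}$ gives
\begin{equation}\label{Dlow}
D(x)\geq ce^{-a(x)-C|x|}.
\end{equation}
So $J(x,y)^2/(D(x)D(y))$ is integrable on $\partial C_i\times\partial C_i$, and the symmetric operator $\cA$ is Hilbert--Schmidt.

Finally let $\phi$ be the rotation given by $\Omega$. The divergence theorem for $J(x,y)\Omega y$ gives
\[P_i\phi(x)=\frac{\sqrt2\,\rho}{1-\rho^2}\int_{C_i}J(x,y)\ip{\Omega x}y\,dy .\]
For $x\in F_{ij}$, substitute $\tau_{ij}y$ for $y$ in $P_j\phi(x)$ and subtract. By \eqref{D}, the result is $\rho\phi_{ij}(x)D(x)$.
\end{proof}

We now move every term of $B$ to the single facet $F=F_{12}$. On $F\times F$ consider the symmetric kernels $J_0(x,y)=J(x,y)$ and $J_1(x,y)=J(x,\tau_{23}y)$. For $h\colon F\to\R$ and $\nu=0,1$ put
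\[
B_\nu(h)=\iint J_\nu(x,y)h(x)h(y),\qquad N_\nu(h)=\iint J_\nu(x,y)h(x)^2 .
\]
For each pair $i<j$, regard $\psi_{ij}$ as a function on $F$ by means of a permutation taking $(1,2)$ to $(i,j)$. For each triple $T\subseteq[k]$, fix a permutation $\pi$ taking $\{1,2,3\}$ to $T$. With $\pi_t=\pi(\tau_{12}\tau_{23})^t$, set
\[
h_{T,t}(x)=\psi_{\pi_t1,\pi_t2}(\pi_tx)\quad(t=0,1,2),\qquad \bar h_T=\tfrac13(h_{T,0}+h_{T,1}+h_{T,2}).
\]
When $\pi$ is the identity, $\bar h_T$ is the $(1,2)$ component of $\frac16\sum_{\sigma\in S_3}\sgn(\sigma)\sigma\psi$.

\begin{lemma}[\textbf{Pairs and Triples}]\label{split}
For every $\psi\in\cH$,
\begin{align*}
B(\psi)&=2\sum_{i<j}B_0(\psi_{ij})+\sum_T\Big(\sum_tB_1(h_{T,t}-\bar h_T)-6B_1(\bar h_T)\Big),\\
\|\psi\|^2&=2\sum_{i<j}N_0(\psi_{ij})+\sum_T\Big(\sum_tN_1(h_{T,t}-\bar h_T)+3N_1(\bar h_T)\Big).
\end{align*}
\end{lemma}

\begin{proof}
The facet $F_{ij}$ interacts with itself in the cells $C_i$ and $C_j$, which gives $2B_0(\psi_{ij})$. Two different facets of one cell determine a triple $T$. The three facets of $T$ were oriented cyclically, so any two of them have opposite orientations as seen from their common cell. Also $J(x,\tau_{12}\tau_{23}y)=J_1(x,y)$ on $F\times F$. So $T$ contributes
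\[-2\sum_{t<t'}B_1(h_{T,t},h_{T,t'})=\sum_tB_1(h_{T,t})-9B_1(\bar h_T)\]
to $B$. By \eqref{D} it contributes $\sum_tN_1(h_{T,t})$ to $\|\psi\|^2$. Finally, $\sum_tQ(h_{T,t})=\sum_tQ(h_{T,t}-\bar h_T)+3Q(\bar h_T)$ for any quadratic form $Q$.
\end{proof}

\section{Gaussians Conditioned on a Cone}\label{seccone}

Consider a probability density $e^{-|\xi|^2/2-W(\xi)}$ on $\R^d$, with $W$ smooth and convex. A smooth $h$ which is square integrable together with its gradient satisfies
\begin{equation}\label{poin}
\Var h\leq\E|\nabla h|^2,\qquad\Var h\leq|\E\nabla h|^2+\tfrac12\Var(\nabla h),
\end{equation}
where the variance of a vector is the sum of the variances of its entries. The first inequality is in \cite{BL}. The second follows by the argument of \cite{CFM}, which we recall. Let $L=\Delta-\ip{\xi+\nabla W}{\nabla}$. For $u\in C_c^\infty$, Bochner's formula and the first inequality give
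\[\E(Lu)^2\geq\E|\nabla^2u|^2+\E|\nabla u|^2\geq2\Var(\nabla u)+|\E\nabla u|^2 .\]
The functions $Lu$ are dense among those of mean zero \cite{CFM}. Hence $\Var h=\sup_u(2\E\ip{\nabla h}{\nabla u}-\E(Lu)^2)$, and completing squares proves the claim. For polynomials $h$, \eqref{poin} extends by approximation to Gaussians conditioned on a convex set.

\begin{lemma}[\textbf{Two-Sided Correlation Bound}]\label{cone}
Let $F\subseteq\R^d$ be a convex polyhedral cone with nonempty interior which contains no line. Let $(X_a,Y_a)_{a=1}^d$ be independent pairs of jointly Gaussian standard variables with correlations $\varrho_a$, where $0<|\varrho_a|\leq r<1$. Let $r_+=\max(0,\varrho_1,\ldots,\varrho_d)$. Condition on $X,Y\in F$. Then every $h$ with $\E h(X)=0$ and $\E h(X)^2=1$ satisfies
\[-r<\E\, h(X)h(Y)<\max(r^2,r_+).\]
\end{lemma}

\begin{proof}
Put $r_a=|\varrho_a|$, $\kappa_a=r_a/(1-r_a)$ and $\kappa=r/(1-r)$. Let $\iota$ change the sign of the coordinates with $\varrho_a<0$. Before conditioning, write
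\[X_a=\sqrt{r_a}\,Z_a+\sqrt{1-r_a}\,Z_a',\qquad Y_a=\sqrt{r_a}\,(\iota Z)_a+\sqrt{1-r_a}\,Z_a''\]
with $Z,Z',Z''$ independent and standard. After conditioning, $Z$ has density proportional to $\gamma(z)\ell(z)\ell(\iota z)$, where $\ell(z)$ is the original probability that $X\in F$ given $Z=z$. The function $\ell$ is smooth, positive and, by Pr\'ekopa's theorem, log-concave. So the law of $Z$ is $\iota$-invariant and satisfies \eqref{poin}.

Given $Z=z$, the vectors $X,Y$ are independent, with laws $\mu_z,\mu_{\iota z}$ from one exponential family. Let $m(z)$ and $v(z)$ be the mean and variance of $h$ under $\mu_z$. They are finite for almost every $z$, hence finite and smooth everywhere. Split $m=m_++m_-$ into its even and odd parts under $\iota$. Both have mean zero, and
\begin{equation}\label{parity}
\E\,h(X)h(Y)=\E m_+^2-\E m_-^2,\qquad 1=\E m_+^2+\E m_-^2+\E v .
\end{equation}
We may assume that $m$ is not identically zero.

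Fix $z$ and work under $\mu_z$. The vector $\xi$ with entries $\xi_a=(X_a-\E X_a)/\sqrt{1-r_a}$ is a translate of a standard Gaussian conditioned on a polyhedron with no line. We claim that $\Cov(\xi)<\mathrm{Id}$. Otherwise some $\ip e\xi$ with $e\neq0$ is extremal in the first inequality of \eqref{poin}, so $\E[\ip e\xi u]=\E\partial_eu$ for all $u\in C_c^\infty$. The boundary term in integration by parts must then vanish. So $e$ is parallel to every facet, a contradiction.

Differentiating the exponential family gives
\[
u_a:=\frac{\partial_am}{\sqrt{\kappa_a}}=\Cov(h,\xi_a),\qquad
A_{ab}:=\frac{\partial_a\partial_bm}{\sqrt{\kappa_a\kappa_b}}=\Cov(h,\xi_a\xi_b).
\]
Let $R(m)=|u|^2+\frac12\sum A_{ab}^2$ and $P=\ip u\xi+\frac12\ip{A\xi}\xi$. Then $\Cov(h,P)=R(m)$, while \eqref{poin} gives
\[\Var P\leq|u|^2+\tfrac12\E|A\xi|^2\leq R(m).\]
If $A\neq0$ the second inequality is strict, and if $A=0\neq u$ the first is. By Cauchy--Schwarz, $v\geq R(m)$, strictly wherever $R(m)>0$. Now average over $Z$. The cross terms vanish by $\iota$-invariance, so
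\begin{equation}\label{vR}
\E v>\E R(m_+)+\E R(m_-).
\end{equation}

By \eqref{poin}, $\E R(m_-)\geq\E m_-^2/\kappa$. With \eqref{parity} and \eqref{vR} this gives $\E m_-^2<r$, which proves the lower bound.

For the upper bound, let $\alpha$ and $\alpha'$ be the sums of $\E(\partial_am_+)^2$ over the indices with $\varrho_a<0$ and with $\varrho_a>0$, respectively. If $\varrho_a<0$, then $\partial_am_+$ is odd and so has mean zero. The two inequalities in \eqref{poin} therefore give
\[\E|\nabla^2m_+|^2\geq\alpha,\qquad\E m_+^2\leq\alpha/2+\alpha' .\]
Put $\lambda=\max(r^2,r_+)$. Since $2/\kappa+1/\kappa^2=r^{-2}-1$,
\[\E R(m_+)\geq\Big(\frac1\kappa+\frac1{2\kappa^2}\Big)\alpha+\Big(\frac1\lambda-1\Big)\alpha'\geq\Big(\frac1\lambda-1\Big)\E m_+^2 .\]
With \eqref{parity} and \eqref{vR} this gives $\E m_+^2<\lambda$.
\end{proof}

\begin{cor}\label{forms}
Let $\rho<0$, $\nu\in\{0,1\}$ and $0<N_\nu(h)<\infty$. Then $-rN_\nu(h)<B_\nu(h)\leq N_\nu(h)$, with equality only for constant $h$. If moreover $r\leq1/2$, $\nu=1$ and $\iint J_1(x,y)h(x)=0$, then
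\begin{equation}\label{cyc}
-3rN_1(h)<-6B_1(h)<3N_1(h).
\end{equation}
\end{cor}

\begin{proof}
Normalized, $J_0$ is the law in Lemma \ref{cone} with every $\varrho_a=-r$. For $J_1$, write $x\in H_{12}$ as $(\hat x,t)$, where $t$ is the coordinate along $(1,1,-2,0,\ldots,0)/\sqrt6$. If $y=(\hat y,t')$, then $\ip x{\tau_{23}y}=\ip{\hat x}{\hat y}-tt'/2$. After rescaling $t$, Lemma \ref{cone} applies with one correlation equal to $r/2$ and the others equal to $-r$. The first claim follows by separating $h$ from its mean. For the second, $\max(r^2,r/2)=r/2$ and $-r\geq-1/2$.
\end{proof}

\section{The Sign of the Second Variation}\label{secspec}

Corollary \ref{forms} controls all terms of Lemma \ref{split} except the means of the $\bar h_T$. To treat these, let $\cH_{\rm alt}$ be the space of fields with $\sigma\psi=\sgn(\sigma)\psi$ for permutations of $\{1,2,3\}$, and $\sigma\psi=\psi$ for permutations of $\{4,\ldots,k\}$. It contains the rotation $\phi$ given by
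\[\Omega x=(x_2-x_3,\ x_3-x_1,\ x_1-x_2,\ 0,\ldots,0).\]

\begin{lemma}[\textbf{Alternating Fields}]\label{alt}
Let $0<|\rho|<1$ and $\psi\in\cH_{\rm alt}$. Then $|B(\psi)|\leq r\|\psi\|^2$, and $B(\psi)=\rho\|\psi\|^2$ only if $\psi$ is a multiple of $\phi$.
\end{lemma}

\begin{proof}
For $i,l\geq4$, invariance under $\tau_{il}$ forces $\psi_{il}=0$. On every other facet $\phi\neq0$ almost everywhere. So $\psi=u\phi$, where $u$ is a permutation invariant function under $S_3$ on the union of these other facets.

Let $\Gamma_i$ be the stabilizer of $i$ in $S_3$. Both $\psi_i$ and $\phi_i$ are alternating under $\Gamma_i$. In integrals against them we may therefore replace $J$ by the symmetric kernel
\[J^i(x,y)=\frac1{|\Gamma_i|}\sum_{\sigma\in\Gamma_i}\sgn(\sigma)J(x,\sigma y).\]
We claim that $M_i(x,y)=sJ^i(x,y)\phi_i(x)\phi_i(y)$ is nonnegative on $\partial C_i\times\partial C_i$.

The function $\phi_1$ equals $2(x_2-x_3)$ on $F_{12}\cup F_{13}$, and $x_2-x_3$ on the other facets of $C_1$. The kernel $J^1$ has the sign of $\rho(x_2-x_3)(y_2-y_3)$. So $M_1>0$ almost everywhere, and likewise $M_2,M_3>0$.

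Let $i\geq4$ and $\Pi(x)=(x_1-x_2)(x_1-x_3)(x_2-x_3)$. Then $J^i$ is a positive multiple of $\det(e^{s\beta x_ay_b})_{a,b\leq3}$. The exponential kernel is totally positive \cite{Kar}, so this determinant has the sign of $s^3\Pi(x)\Pi(y)$. On $F_{i1}$ we have $x_1\geq x_2,x_3$ and $\phi_i=x_3-x_2$, so $\phi_i$ has the sign of $-\Pi$. The same holds on $F_{i2}$ and $F_{i3}$, and $\phi_i=0$ elsewhere. The claim follows.

Multiply $P_i\phi-P_j\phi=\rho D\phi_{ij}$ by $su^2\phi_{ij}$, integrate and sum. This gives $r\|\psi\|^2=\sum_i\iint M_i(x,y)u(x)^2$. Hence
\[r\|\psi\|^2\mp sB(\psi)=\frac12\sum_i\iint M_i(x,y)\big(u(x)\mp u(y)\big)^2\geq0 .\]
Equality with the upper sign makes $u$ constant on $\partial C_1$, hence everywhere by invariance.
\end{proof}

\begin{prop}[\textbf{Negative Correlation}]\label{neg}
In case {\rm(a)} of Theorem \ref{main},
\[-r\|\psi\|^2\leq B(\psi)\leq\|\psi\|^2\qquad(\psi\in\cH).\]
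Equality holds on the left only for rotations, and on the right only for translations.
\end{prop}

\begin{proof}
Since $\cA$ is compact, it suffices to examine its eigenvalues $\lambda\leq-r$ and $\lambda\geq1$. Let $\mathcal E$ be the space of fields with $\cA\psi=\lambda\psi$ which are orthogonal to all rotations. It is permutation invariant. The orthogonal projection onto $\cH_{\rm alt}$ is a signed average of permutations, so it maps $\mathcal E$ into $\mathcal E\cap\cH_{\rm alt}$. This intersection is $\{0\}$ by Lemma \ref{alt}.

Thus, for every $\psi\in\mathcal E$ and every triple $T$, the average of $\bar h_T$ over the permutations of $x_4,\ldots,x_k$ vanishes. If $k\leq4$, this says that $\bar h_T=0$. If $k\geq5$, it gives $\iint J_1(x,y)\bar h_T(x)=0$, so \eqref{cyc} applies to each nonzero $\bar h_T$.

Let $0\neq\psi\in\mathcal E$, and compare the two formulas of Lemma \ref{split} term by term using Corollary \ref{forms}. We get $-r\|\psi\|^2<B(\psi)\leq\|\psi\|^2$. So $\lambda=1$, every $\psi_{ij}$ is constant, and every $\bar h_T$ vanishes. Then $\psi_{ij}+\psi_{jl}+\psi_{li}=0$ for all triples, which means that $\psi$ is a translation.
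\end{proof}

\begin{prop}[\textbf{Three Parts at Positive Correlation}]\label{pos}
Let $k=3$ and $0<\rho<1$. Then $|B(\psi)|\leq\|\psi\|^2$, and $B(\psi)=\|\psi\|^2$ only for translations. If $\int_{\partial C_i}\psi_i\gamma=0$ for all $i$, then $B(\psi)\leq\rho\|\psi\|^2$, with equality only for rotations.
\end{prop}

\begin{proof}
There is a single triple, which we drop from the notation. Put $B_*=2B_0+B_1$ and $N_*=2N_0+N_1$, and let $\bar\psi$ be the projection of $\psi$ onto $\cH_{\rm alt}$. Lemma \ref{split} gives
\[B(\psi)=B(\bar\psi)+\sum_tB_*(h_t-\bar h),\qquad\|\psi\|^2=\|\bar\psi\|^2+\sum_tN_*(h_t-\bar h).\]
The kernel of $B_*$ is positive, so $|B_*|\leq N_*$, and $B_*(h)=N_*(h)$ only for constant $h$. With Lemma \ref{alt} this proves the first assertion.

The volume conditions say that each $h_t-\bar h$ has Gaussian integral zero on $F=[0,\infty)$. It remains to prove $B_*(h)<\rho N_*(h)$ for every nonzero $h$ of this kind. Let $X,Y$ be standard real Gaussians with correlation $\rho$, and let $M=\int_0^\infty h^2\,d\gamma$. After multiplying all forms by a common constant,
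\[B_*(h)=\E\big[h(X)h(Y)(2+e^{-3\beta XY/2});\ X,Y>0\big],\qquad N_*(h)=\int_0^\infty h^2D_*\,d\gamma,\]
where, with $\theta=\rho x/\sqrt{1-\rho^2}$,
\[
D_*(x)=2-\gamma(\theta)\int_0^\infty\big(e^{-y^2/8}-e^{-y^2/2}\big)e^{-\theta y/2}\,dy<2 .
\]
For $z\geq0$ we have $2e^z+e^{-z/2}\geq\frac32(e^z+e^{-z})$. So the kernel of $B_*$ is at least $3/4$ times the density of $(|X|,|Y|)$. In particular $D_*\geq3/2$. Since $h(|x|)$ has no Hermite coefficient of degree below two,
\[N_*(h)-B_*(h)\geq\tfrac38\,\E\big(h(|X|)-h(|Y|)\big)^2\geq\tfrac32(1-\rho^2)M .\]
If $\rho\geq1/3$, this is at least $2(1-\rho)M>(1-\rho)N_*(h)$, as required.

Let $\rho<1/3$. The even and odd extensions $h_e,h_o$ of $h$ have squared norm $2M$. The coefficient of degree one of $h_o$ is $\Cov(h(|X|),|X|)$, whose square is at most $2M(1-2/\pi)$. Hence
\[B_0(h)=\tfrac14\int(h_eT_\rho h_e+h_oT_\rho h_o)\,d\gamma\leq\frac{\rho M}2\Big(1-\frac2\pi+\rho+\rho^2\Big)<\frac{\rho M}2 .\]
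As $J$ is positive definite and permutation invariant, Cauchy--Schwarz gives $B_1(h)\leq B_0(h)$. So $B_*(h)<\frac32\rho M\leq\rho N_*(h)$.
\end{proof}

\section{The Main Theorem}\label{secmain}

\subsection{Truncating the kernel}
Write $\R^n=V\times\R^m$, with points $(x,x')$, and regard $p$ as a function of $x$. Let $X',Y'$ be $\rho$-correlated standard Gaussian vectors in $\R^m$. Define
\[
\tilde J(x,y)=\min\{J(x,y),2c_0w(x)w(y)\},\qquad
\tilde S(f)=\E\iint\tilde J(x,y)\ip{f(x,X')}{f(y,Y')}\,dx\,dy .
\]
By Lemma \ref{tails}, $\tilde J=J$ on each $C_i\times C_i$, and everywhere if $\rho>0$. For $x\in C_i$ put
\[G_{ij}(x)=\int_{C_i}J(x,y)\big(1-e^{-\beta(x_i-x_j)(y_i-y_j)}\big)\,dy\leq\gamma(x).\]
For a partition $f$ of $V$, define its \emph{cost}
\[\cG(f)=\sum_{i\neq j}\int_{C_i}f_jG_{ij}\,dx\in[0,1].\]
For a partition $f$ of $\R^n$, let $\cG(x')$ be the cost of $f(\cdot,x')$, and let $\bar\cG=\E\cG(X')$. Then $\bar\cG\leq\|f-p\|_1$, and $\bar\cG=0$ only if $f=p$ almost everywhere.

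\begin{lemma}\label{expand}
Every partition $f$ of $\R^n$ satisfies $s(S_\rho(p)-S_\rho(f))\geq2\bar\cG-s\tilde S(f-p)$.
\end{lemma}

\begin{proof}
We have $\tilde S(p)=S_\rho(p)$ and $\tilde S(f)\leq S_\rho(f)$, with equality if $\rho>0$. So the left side is at least $s(\tilde S(p)-\tilde S(f))$. Expand this about $p$. The linear term is
\[2\,\E\sum_{i\neq j}\int_{C_i}f_j(x,X')\int_{C_i}s\big(J(x,y)-\tilde J(x,\tau_{ij}y)\big)\,dy\,dx .\]
Let $x,y\in C_i$ and $\theta=\beta(x_i-x_j)(y_i-y_j)\geq0$, so that $J(x,\tau_{ij}y)=e^{-s\theta}J(x,y)$. If $\rho>0$, the inner integrand equals $(1-e^{-\theta})J(x,y)$. If $\rho<0$, then \eqref{Jw} and the invariance of $w$ give $\tilde J(x,\tau_{ij}y)\geq\min(e^\theta,2)J(x,y)$. So the integrand is at least $(1-e^{-\theta})J(x,y)$.
\end{proof}

\subsection{From partitions to fields}
Call a continuous $\zeta\colon V\to\R^k$ a \emph{test} if $|\zeta|\gamma/w$ is bounded. Compactly supported continuous maps are tests, and so are constants when $\rho>0$. By \eqref{Dlow}, each test gives a bounded functional on $\cH$,
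\[\Lambda_\zeta\psi=\sum_{i<j}\int_{F_{ij}}\psi_{ij}(\zeta_i-\zeta_j)\gamma .\]

\begin{lemma}\label{slice}
Every partition $f$ of $V$ satisfies $\int|f-p|w\,dx\leq C\sqrt{\cG(f)}$. Moreover, given $\eps>0$ and finitely many tests, there are $\delta>0$ and a measurable assignment $f\mapsto\psi^f\in\cH$ such that, whenever $\cG(f),\cG(f')\leq\delta$,
\begin{itemize}
\item[(i)] $r\|\psi^f\|^2\leq(2+\eps)\cG(f)$;
\item[(ii)] $\big|\iint\tilde J(x,y)\ip{(f-p)(x)}{(f'-p)(y)}\,dx\,dy-B(\psi^f,\psi^{f'})\big|\leq\eps\sqrt{\cG(f)\cG(f')}$;
\item[(iii)] $\big|\int\ip{f-p}\zeta\,d\gamma-\Lambda_\zeta\psi^f\big|\leq\eps\sqrt{\cG(f)}$ for each of the given tests $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f-p=\sum_{i\neq j}g_{ij}(e_j-e_i)$, where $g_{ij}=f_j1_{C_i}\in[0,1]$. Fix $i\neq j$, and use the coordinates $x=z+tn_{ij}$ with $z\in H_{ij}$ and $t\geq0$. Let $y_*$ be the projection of $\rho x$ onto $C_i$. Integrating over the translate by $y_*$ of a fixed closed ball interior to $C_i$, we get
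\begin{equation}\label{Glow}
G_{ij}(x)\geq c\min(1,t)\,e^{-a(x)-C|x|}\qquad(x\in C_i).
\end{equation}
On each line, $(\int_0^1g_{ij}\,dt)^2\leq2\int_0^1tg_{ij}\,dt$, and $a$ varies by at most $C(1+|z|)$ for $0\leq t\leq1$. By \eqref{Glow} and Cauchy--Schwarz in $z$, every measurable $E\subseteq H_{ij}$ satisfies
\begin{equation}\label{near}
\int_E\int_0^1g_{ij}w\,dt\,dz\leq C\Big(\int_Ee^{-b|z|^2}dz\Big)^{1/2}\sqrt{\cG(f)} .
\end{equation}
For $0<t_0\leq1$, \eqref{Glow} and Cauchy--Schwarz also give
\begin{equation}\label{far}
\int_{t\geq t_0}g_{ij}w\,dx\leq Ct_0^{-1/2}\Big(\int g_{ij}e^{-b|x|^2}dx\Big)^{1/2}\sqrt{\cG(f)} .
\end{equation}
These prove the first assertion. Since $G_{ij}>0$ almost everywhere on $C_i$, the integral on the right of \eqref{far} tends to zero with $\cG(f)$, uniformly in $f$.

Let $F_{ij}^R=\{z\in F_{ij}:|z|\leq R\}$, and define
\[A_{ij}(z)=1_{F_{ij}^R}(z)\int_0^{t_0}g_{ij}(z+tn_{ij})\,dt,\qquad\psi^f_{ij}=A_{ji}-A_{ij}.\]
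Given $\eps'>0$, we choose first $R$ large, then $t_0$ small, and then $\delta$ small.

By \eqref{D}, $G_{ij}(z+tn_{ij})/t\to rD(z)$ uniformly on $F^R_{ij}$ as $t\to0$. So
\[\cG(f)\geq(1-\eps')\frac r2\sum_{i<j}\int_{F_{ij}}D\,(A_{ij}^2+A_{ji}^2)\geq(1-\eps')\frac r2\|\psi^f\|^2,\]
which gives (i).

If $z+tn_{ij}\in C_i$ and $t\leq t_0$, then $z_i+t_0\geq\max_lz_l$. The points $z\notin F_{ij}^R$ with this property form a set $E$ with $\int_Ee^{-b|z|^2}$ as small as we like. By \eqref{near} and \eqref{far}, the integral of $g_{ij}w$ outside the tube $F_{ij}^R+[0,t_0]n_{ij}$ is then at most $\eps'\sqrt{\cG(f)}$. Since $\tilde J\leq2c_0\,w\otimes w$ and $|\zeta|\gamma/w$ is bounded, we may discard this part in (ii) and (iii).

Inside the tube, the integral of $g_{ij}$ is at most $C_R\sqrt{\cG(f)}$, with $C_R$ independent of $t_0$. By uniform continuity, we may replace $\tilde J$ and $\zeta\gamma$ there by their values at $t=0$. This replaces the $i$th component of $f-p$ by the measure with density $\psi_i^f$ on $\partial C_i$. As $\tilde J=J$ on $\partial C_i\times\partial C_i$, (ii) and (iii) follow once $\eps'$ is small enough.
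\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: choice of a frame.} Fix a smooth, radial, compactly supported $\chi\geq0$ on $V$ with $\chi(0)>0$, and let $\zeta_0(x)=\chi(x)x$. Choose a frame $U$ which maximizes $\int\ip f{\zeta_0\circ U}\,d\gamma$.

We claim that $\|f-p_U\|_1\to0$ as $\eta\to0$, uniformly in $n$. Take $U_0$ with $\|f-p_{U_0}\|_1<\eta$. By maximality,
\[0\leq\int\ip{p_U-p_{U_0}}{\zeta_0\circ U}\,d\gamma\leq C\eta .\]
This integral and $\|p_U-p_{U_0}\|_1$ are continuous functions of $U_0U^T$, which lies in the compact set of contractions of $V$. The integrand is nonnegative. If the integral vanishes, then $p_U=p_{U_0}$ almost everywhere on $\{\chi\circ U>0\}$, hence almost everywhere by scale invariance. The claim follows.

Rotate $\R^n=V\times\R^m$ so that $U$ is the projection onto $V$. This frame is also maximizing when $f$ is replaced by $p$. Differentiate along the frames $e^{t\Omega}x$ and $x+((\cos t-1)\ip xv+x_a'\sin t)v$, where $|v|=1$. We obtain
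\begin{equation}\label{gauge}
\int\ip{f-p}{\chi\Omega x}\,d\gamma=0,\qquad\int x_a'\ip{f-p}{\partial_v\zeta_0}\,d\gamma=0\quad(1\leq a\leq m)
\end{equation}
for all antisymmetric $\Omega$ and all $v\in V$.

\emph{Step 2: coercivity.} Let $\Lambda^0$ list the functionals $\Lambda_\zeta$ for $\zeta=\chi\Omega x$, with $\Omega$ in a basis, together with $\zeta=e_1,e_2,e_3$ in case (b). Let $\Lambda^1$ list them for $\zeta=\partial_v\zeta_0$, with $v$ in a basis of $V$. On $F_{ij}$, the differences $\zeta_i-\zeta_j$ of the nonconstant tests are $\chi$ times the corresponding rotation or translation. So $\Lambda^0$ is injective on rotations, and $\Lambda^1$ on translations.

Put $Q_j(\psi)=r\|\psi\|^2-s\rho^jB(\psi)$. By Propositions \ref{neg} and \ref{pos}, $Q_j$ is positive definite on $\ker\Lambda^j$ for $j=0,1$, and $Q_j(\psi)\geq(r-r^2)\|\psi\|^2$ for $j\geq2$. It follows that
\[Q_j(\psi)+C|\Lambda^j\psi|^2\geq c\|\psi\|^2\qquad(j=0,1).\]
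Indeed, otherwise there are unit vectors $\psi^l$ with $Q_j(\psi^l)+l|\Lambda^j\psi^l|^2\leq1/l$. Since $\cA$ is compact, a weak limit point is a nonzero element of $\ker\Lambda^j$ with $Q_j\leq0$.

Now let $\psi\in L^2(\R^m,\gamma;\cH)$ and expand it in Hermite polynomials of $x'$. Applying these bounds to each coefficient, we find $c_1\in(0,1)$ and $C$, independent of $m$, with
\begin{equation}\label{coer}
s\,\E B(\psi(X'),\psi(Y'))\leq(1-c_1)r\,\E\|\psi\|^2+C\Big(|\E\Lambda^0\psi|^2+\sum_a|\E X_a'\Lambda^1\psi|^2\Big).
\end{equation}

\emph{Step 3: conclusion.} Apply Lemma \ref{slice} to the tests of Step 2, with $\eps\in(0,1)$ to be chosen. Let $E=\{x':\cG(x')>\delta\}$, so that $\gamma(E)\leq\bar\cG/\delta$. Let $\psi(x')$ be the field of $f(\cdot,x')$ for $x'\notin E$, and zero on $E$. By Step 1, we can make $\bar\cG$ as small as we like, after $\eps$ and $\delta$ are fixed, by decreasing $\eta$.

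By (ii) and the first assertion of Lemma \ref{slice},
\[|\tilde S(f-p)-\E B(\psi(X'),\psi(Y'))|\leq\eps\bar\cG+C\,\E\big[1_E(X')\sqrt{\cG(Y')}\big].\]
Hypercontractivity \cite{Nel} gives $\|T_\rho1_E\|_2\leq\gamma(E)^{1/(1+\rho^2)}$. This exponent exceeds $1/2$, so the right side is at most $2\eps\bar\cG$ for small $\bar\cG$.

For each test $\zeta$, the error $\Lambda_\zeta\psi(x')-\int\ip{f(\cdot,x')-p}\zeta\,d\gamma$ has absolute value at most $\eps\sqrt{\cG(x')}+C1_E(x')$. Affine functions of $x'$ have $L^4$ norm at most twice their $L^2$ norm. So the projection of the error onto these functions has norm at most $\eps\sqrt{\bar\cG}+C\gamma(E)^{3/4}\leq2\eps\sqrt{\bar\cG}$. By \eqref{gauge}, the bracket in \eqref{coer} is therefore at most $C\eps^2\bar\cG+C\Theta$. Here $\Theta=0$ in case (a), and $\Theta=|\E f-\E p|^2$ in case (b).

Lemma \ref{expand}, \eqref{coer} and (i) now give
\[s(S_\rho(p)-S_\rho(f))\geq\big(2-(1-c_1)(2+\eps)-C\eps\big)\bar\cG-C\Theta\geq c_1\bar\cG-C\Theta\]
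for a small enough $\eps$. No constant depends on $n$. This proves both inequalities. Equality forces $\bar\cG=0$, that is, $f=p_U$. \qed

\section{Voting Interpretation}\label{secvote}

Let $\xi_i=\sqrt k\,(e_{\omega_i}-\frac1k\sum_je_j)$, a random vector in $V$ with mean zero and identity covariance. Each $f\colon[k]^N\to\R^k$ equals $Q(\xi_1,\ldots,\xi_N)$ for a unique polynomial $Q$ on $V^N$ which is affine in each block. The mean, the linear coefficients and the noise stabilities of $f$ are those of $Q$ under Gaussian measure.

We use the following case of the invariance principle \cite[\S3]{MOO}. Fix $\theta\in(0,1)$. If functions on $[k]^N$ with values in $[0,1]$ have maximal influence tending to zero, then their polynomials satisfy $\int\operatorname{dist}(T_\theta Q,[0,1])^2\,d\gamma\to0$.

\begin{proof}[Proof of Corollary \ref{plur}]
Let $Q_N$ be the polynomial of $f_N$, and let $g_N\colon V^N\to\Delta_k$ be the point of $\Delta_k$ nearest to $T_\theta Q_N$. The coordinates of $T_\theta Q_N$ sum to one. So the invariance principle gives $\|g_N-T_\theta Q_N\|_2\to0$, and hence
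\[\E g_N=\E f_N+o(1),\qquad|S_\rho(g_N)-S_\rho(f_N)|\leq\sup_{j\geq0}r^j(1-\theta^{2j})+o(1).\]

The map $U(x^1,\ldots,x^N)=N^{-1/2}\sum_ix^i$ is a frame, and $\mathrm{Plur}_N$ selects a largest coordinate of $U(\xi)$. By Cauchy--Schwarz and the central limit theorem,
\[\int\ip{g_N}U\,d\gamma=\theta\,\E\ip{f_N}{U(\xi)}+o(1)\geq\theta\int\ip{p_U}U\,d\gamma-C\sqrt{\eta'}-o(1).\]
Equivalently,
\[\int\sum_j(g_N)_j\,(\max_iU_i-U_j)\,d\gamma\leq C(1-\theta+\sqrt{\eta'})+o(1).\]
The law of the gap between the two largest coordinates of $U$ does not depend on $N$, and has no atom at zero. So there is $\eta'>0$ such that $d(g_N)<\eta$ for all $\theta$ close to one and all large $N$. Apply Theorem \ref{main} to $g_N$, let $N\to\infty$, and then let $\theta\to1$.
\end{proof}

\end{document}
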